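# A short proof of point shock formation for the three-dimensional compressible Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckmaster, Shkoller and Vicol proved that an open set of smooth data for the 3D isentropic Euler equations, with vorticity and without symmetry, forms an asymptotically self-similar $C^{1/3}$ shock at a single point. We give a short proof of their theorem, for a larger class of data. We work in the explicit coordinate $y_1-sw$ that solves the Burgers equation. One transport estimate and one energy estimate show that the solution stays regular in this coordinate. The description of the shock then follows from Taylor's formula.

## 1. Introduction

### 1.1 Previous results

Sideris [S] proved breakdown for the 3D Euler equations without identifying the singularity. Shock formation without symmetry was proved by Alinhac [A2] for quasilinear wave equations, and by Christodoulou [C] and Christodoulou–Miao [CM] for irrotational flow. See [KWYY] for general small irrotational data. Luk and Speck [LS1] allowed vorticity in two dimensions.

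Buckmaster, Shkoller and Vicol [BSV] proved stable point shock formation in three dimensions with vorticity, and added entropy in [BSV2]. They use self-similar variables, ten modulation equations, and weighted pointwise estimates in three regions.

Two other methods give results of this kind. Luk and Speck [LS2] use an eikonal function, a hierarchy of singular energies, and elliptic estimates for the vorticity. Shkoller and Vicol [SV] use characteristic coordinates and differentiated Riemann variables. The papers [SV, AS] also go beyond the first singular time. Each of [BSV, LS2, SV] takes over a hundred journal pages. The simpler characteristic proof in [NSV] requires azimuthal symmetry.

### 1.2 The theorem

Let $\alpha>0$, let the pressure be $\rho^{1+2\alpha}/(1+2\alpha)$, and put $\sigma=\rho^\alpha/\alpha$. With time normalized as in [BSV], the equations are

$$\tfrac{1+\alpha}2\partial_tu+u\cdot\nabla u+\alpha\sigma\nabla\sigma=0,\qquad \tfrac{1+\alpha}2\partial_t\sigma+u\cdot\nabla\sigma+\alpha\sigma\operatorname{div}u=0.\tag{1}$$

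A check denotes the last two components of a vector, and $\mu\in\{2,3\}$. Fix $\kappa_0>0$, put $\delta=\varepsilon^{1/2}$, and rescale:

$$\begin{gathered}t=\varepsilon(s-1),\qquad x_1=\kappa_0\varepsilon s+\delta^3y_1,\qquad \check x=\delta\check y,\\ u_1+\sigma=\kappa_0+\delta w,\qquad u_1-\sigma=\delta z,\qquad \sqrt2\,\check u=\delta a.\end{gathered}\tag{2}$$

Write $b=(z,a)$ and $V=(w,b)$. Fix $K\ge1$ and $k\ge18$. We assume the following about the data $V_0(y)=(w_0,b_0)$ at $s=0$, that is, at $t=-\varepsilon$.

**(H1)** $V_0\in H^k$, and
$$\|\nabla V_0\|_{H^{17}}\le K\delta^{-2},\qquad |w_0|\le K\delta^{-2/3},\qquad \|\nabla w_0\|_{C^1}+\|w_0\|_{C^4(|y|\le1)}\le K.$$

**(H2)** $\|b_0\|_{C^1}+|\check\nabla^2z_0|\le K\delta$ and $|\partial_1b_0|\le K\delta^2$.

**(H3)** There is a point $p_0$ such that, for all $y$,
$$\begin{gathered}\partial_1w_0(y)\ge\partial_1w_0(p_0)+K^{-1}\min(1,|y-p_0|^2),\\ |\partial_1w_0(p_0)+1|+|w_0(p_0)|\le K\delta^2,\qquad |p_0|+|\check\nabla w_0(p_0)|+|\check\nabla^2w_0(p_0)|\le K\delta.\end{gathered}$$

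Implied constants depend only on $\alpha,\kappa_0,K$, and $\varepsilon$ is small in terms of these.

**Theorem 1.** *Assume (H1)–(H3).*

**(a) Single point.** *There are $T_*=O(\varepsilon^2)$, $x_*=O(\varepsilon)$ and a unique solution of (1) that differs from the constant state by an element of $C([-\varepsilon,T_*);H^k)\cap C^1([-\varepsilon,T_*);H^{k-1})$. It extends continuously to $T_*$ and stays bounded in $H^k$ near every $x\ne x_*$.*

**(b) Time, location and geometry.** *For $t<T_*$, the function $\partial_{x_1}(u_1+\sigma)$ has a unique minimum point $\bar x(t)$. Write the minimum as $-1/(\tau(t)-t)$. Let $\Sigma_t=\{u_1+\sigma=\kappa(t)\}$ be the level surface through $\bar x(t)$, with unit normal $n(t)$ and second fundamental form $\phi(t)$ there. These quantities have limits at $T_*$, with $\tau(T_*)=T_*$ and $\bar x(T_*)=x_*$. Moreover*
$$\tau=O(\varepsilon^2),\qquad|\bar x|+|\phi|=O(\varepsilon),\qquad|\kappa-\kappa_0|+|n-e_1|=O(\varepsilon^{3/2}).$$

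**(c) Blowup.** *Let $(N,T^2,T^3)$ be the frame defined below. On $|x|\le1$ it is within $O(\varepsilon)$ of $(e_1,e_2,e_3)$, and there*
$$|T^\mu\cdot\nabla u|+|T^\mu\cdot\nabla\rho|+|N\cdot\nabla(u\cdot T^\mu)|\lesssim1.$$
*At $\bar x(t)$, both $N\cdot\nabla(u\cdot N)$ and $N\cdot\nabla\rho$ tend to $-\infty$. For $t$ near $T_*$,*
$$\tfrac12\le(T_*-t)\,\|N\cdot\nabla(u\cdot N+\sigma)\|_{L^\infty}\le2.$$

**(d) Cusp and profile.** *The solution is bounded in $C^{1/3}$ on $[-\varepsilon,T_*]$. At time $T_*$, the functions $u_1+\sigma$ and $u\cdot N+\sigma$ have a cube-root cusp at $x_*$. Let $x_1=\Pi_t(\check x)$ be the second-order Taylor approximation of $\Sigma_t$ at $\bar x(t)$, and set*
$$\lambda=\tau(t)-t,\qquad \check x=\check{\bar x}(t)+\lambda^{1/2}\check\zeta,\qquad x_1=\Pi_t(\check x)+\lambda^{3/2}\zeta_1.$$
*Then $\lambda^{-1/2}(u_1+\sigma-\kappa(t))\to W(\zeta)$ locally uniformly as $t\to T_*$. Here $W$ is the self-similar Burgers profile defined by $\zeta_1=-W-P(W,\check\zeta)$, for a cubic form $P$ with $\partial_WP$ positive definite.*

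**(e) Density, flow and vorticity.** *We have $|u-\frac{\kappa_0}2e_1|+|\sigma-\frac{\kappa_0}2|\le\varepsilon^{1/8}$. There is $C_0=C_0(K)$ such that the particle flow $X$ and $\omega=\operatorname{curl}u$ satisfy*
$$|\nabla X|+|(\nabla X)^{-1}|\le C_0,\qquad C_0^{-1}|\omega_0|\le|\omega\circ X|\le C_0|\omega_0|\lesssim1.$$
*If $|\omega_0|\ge c_0$ on $B(0,2\varepsilon^{3/4})$, then $|\omega|\ge c_0/C_0$ on $B(0,\varepsilon^{3/4})$ up to time $T_*$.*

The frame is built from $\bar x,n,\phi$ as in [BSV]. The vector $N$ is the unit normal of the paraboloid with vertex $\bar x$, axis $n$ and second fundamental form $\phi$. The vector $T^\mu$ is the image of $e_\mu$ under the shortest rotations taking $e_1$ to $n$ and then $n$ to $N$. The frame is extended to be constant in the direction $n$.

**Corollary 2.** *The main theorem of [BSV] and its stability under $H^k$ perturbations (Theorems 1.1, 3.1 and 3.2 there) hold for every $\kappa_0>0$.*

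### 1.3 What is new

The contribution is the proof. Its a priori estimates, in Sections 3–5, use no modulation equations, self-similar variables, eikonal function, vorticity equation or hierarchy of energies. The hypotheses are also weaker than those of [BSV]: $\kappa_0$ need not be large, and $w_0$ need not be close to a particular profile. We do not reprove the weighted bootstrap bounds through which [BSV] reach their theorem (their Theorem 3.4), or the further results of [LS2, SV, AS].

The mechanism is as follows. The waves $b$ cross the steepening region at speed about $\delta^{-1}$. A monotone weight therefore gives their energy a damping term of size $\delta^{-1}$. We commute with space derivatives and with $h\partial_s$, where $h$ is slightly larger than $\delta$. The worst commutators then have size $h^{-1}$, and the damping absorbs them. What remains is one explicit Burgers term. It makes the top norm grow at an integrable rate, so one integration in time removes the singularity.

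Several ideas are borrowed:

- Blowup as the degeneration of a change of variables, the good unknown, and the monotone weight come from Alinhac [A2, A1, A3].
- Letting the top energy blow up comes from Christodoulou [C].
- The use of transversality of the slower waves goes back to John [J], and is central in [BSV, SV].
- As in [BSV], interpolation recovers the derivative lost in transport estimates.

## 2. Preliminaries

Number the components of $V$ from $0$ to $3$. Put $\beta=\frac{1-\alpha}{1+\alpha}$ and $c=\frac{\alpha\kappa_0}{1+\alpha}$. Under (2), system (1) becomes

$$\partial_sV+\Lambda\partial_1V+\delta B^\mu\partial_\mu V=0,\tag{3}$$

where $\Lambda$ is diagonal and

$$\Lambda_0=w+\beta z,\qquad\Lambda_1=-\frac{2c}\delta+\beta w+z,\qquad\Lambda_2=\Lambda_3=-\frac c\delta+\frac{w+z}{1+\alpha},$$
$$B^\mu\partial_\mu V=\frac{\sqrt2}{1+\alpha}\Big[\delta(a\cdot\check\nabla)V+\alpha\sigma\big(\check\nabla\cdot a,\ -\check\nabla\cdot a,\ \check\nabla(w-z)\big)\Big].$$

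The matrices $B^\mu$ are symmetric and affine in $\delta V$. Put $A^s=\mathrm{Id}$ and $A^\mu=\delta B^\mu$, and sum the index $i$ over $\{s,2,3\}$. After a substitution $y_1=\Phi(s,q,\check y)$ and multiplication by $\Phi_q$, equation (3) reads

$$\Lambda V_q+A^i\{\Phi,V\}_i=0,\qquad \{f,g\}_i:=\partial_qf\,\partial_ig-\partial_if\,\partial_qg.\tag{4}$$

We shall take $\Phi=q+\theta(s,q,\check y)\,w$. The terms quadratic in derivatives of $w$ then cancel:

$$\{\Phi,w\}_i=(1+\theta_qw)\,\partial_iw-(\partial_i\theta)\,ww_q.\tag{5}$$

We use two groups of classical facts.

**Local theory** ([K], [M, Chapter 2]). Data in $H^k$, or in uniformly local $H^k$, give a unique solution of the symmetric hyperbolic system, with $j$ time derivatives in $H^{k-j}$. It continues as long as its $C^1$ norm is bounded. Propagation speed is finite. A $C^1$ bound in a truncated backward cone of dependence implies an $H^k$ bound there.

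**Interpolation and Moser's inequality.** For $j\le n$ and $\sum|\gamma_l|\le n$,

$$\|f\|_{C^j}\lesssim\|f\|_{C^0}^{1-j/n}\|f\|_{C^n}^{j/n},\tag{6}$$
$$\|\partial^{\gamma_1}f_1\cdots\partial^{\gamma_r}f_r\|_{L^2}\lesssim\sum_l\|f_l\|_{H^n}\prod_{l'\ne l}\|f_{l'}\|_{L^\infty}.\tag{7}$$

These hold on $\mathbb R^3$, on $[0,\ell]\times\mathbb R^3$, and on $[0,\ell]\times Q$ for a fixed ball $Q$. The constants are independent of $\ell\ge1$, as one sees by cutting $[0,\ell]$ into intervals of length between $1$ and $2$.

## 3. The bootstrap and the transport estimate

Let $[0,S_*)$ be the maximal interval of existence for (3). While $\inf(1-s\partial_1w)>0$, we can replace $y_1$ by the coordinate

$$\xi=y_1-sw,\qquad\text{with}\qquad J:=\frac{\partial y_1}{\partial\xi}=1+sw_\xi=\frac1{1-s\partial_1w}>0.$$

Unless stated otherwise, derivatives now refer to $(s,\xi,\check y)$. The symbols $\nabla$ and $C^j$ involve space derivatives only.

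Use (4) and (5) with $\theta=s$, and put
$$F=B^\mu(J\partial_\mu V-s\,\partial_\mu w\,V_\xi),\qquad g_j=\delta(w+sw_s-\Lambda_j).$$
The equations become

$$w_s=-\beta zw_\xi-\delta F_0,\tag{8}$$
$$g_j\,\partial_\xi b_j=\delta J\,\partial_sb_j+\delta^2F_j\qquad(j=1,2,3).\tag{9}$$

Our bootstrap assumption on $[0,S]$, where $S<S_*$, is that $\xi$ is a coordinate and

$$\|w-w_0\|_{C^2}+\|b\|_{C^2}\le\delta^{1/2},\qquad\|b_s\|_{C^1}\le1,\qquad|b_{ss}|\le\delta^{-1}.\tag{B}$$

Since $J(S,p_0)>0$, (B) and (H3) give

$$S\le1+C\delta^{1/2},\qquad 1+\lambda w_\xi\ge\frac1{2K}\quad\text{if }0\le\lambda\le S\text{ and }|(\xi,\check y)|\ge2.\tag{10}$$

Also $|\delta w|\lesssim\delta^{1/3}$ and $\|F\|_{C^1}\lesssim1$. Equation (8) then gives $\|w_s\|_{C^1}\lesssim\delta^{1/2}$. Hence $|\partial_sF|\lesssim1$, and (8) gives $|w_{ss}|\lesssim1$. Consequently

$$g_j\approx1,\qquad|\partial g_j|\lesssim\delta,\qquad|\partial J|+|\partial F|\lesssim1\qquad\text{for }\partial\in\{\partial_s,\nabla\}.\tag{11}$$

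**Lemma 3.** *Under (B),*

$$\|b\|_{C^1}+|b_s|+\|w_s\|_{C^1}\lesssim\delta,\qquad|b_\xi|\lesssim\delta^2,\tag{12}$$
$$J\ge(1-C\delta^{1/2})(S-s).\tag{13}$$

*Proof.* Let $\mathcal T=\partial_\xi-\delta(J/g_j)\partial_s$. For $\partial\in\{\partial_s,\partial_2,\partial_3\}$, (9) gives
$$\mathcal Tb_j=\delta^2F_j/g_j,\qquad \mathcal T\partial b_j=\delta\,\partial(J/g_j)\,\partial_sb_j+\delta^2\partial(F_j/g_j).$$
So $f=(b_j,\partial_sb_j,\check\nabla b_j)$ satisfies $|\mathcal Tf|\lesssim\delta|f|+\delta^2$.

Along an integral curve of $\mathcal T$, the time $s$ decreases, at rate $\gtrsim\delta$ when $|\xi|\ge2$. The curve therefore reaches $s=0$ within $\xi$-length $O(\delta^{-1})$. There $f=O(\delta)$ by (H2) and (9). Grönwall's inequality gives $f=O(\delta)$ everywhere. The rest of (12) follows from (9) and (8).

Finally, $J(S)>0$ and (12) give $w_\xi(s)\ge-1/S-C\delta(S-s)$. With (10), this implies (13). ∎

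## 4. The energy estimate

Set
$$\eta=\tfrac1{100},\qquad h=\delta^{1-\eta},\qquad D=(h\partial_s,\nabla).$$
Let $C^j_D$ denote the spacetime $C^j$ norm formed with $D$. We apply (6) and (7) with time variable $s/h$. Inequality (7) is unaffected if we keep the measure $ds$.

**Proposition 4.** *Under (B), $\|\nabla V\|_{C^{13}}\lesssim\delta^{-16/5}$. If $S>\frac12$, then also $\|DV\|_{C_D^{13}}\lesssim\delta^{-16/5}$.*

The proof occupies this section.

### Step 1. Localizing the coordinate

We want the large commutators to be supported in a bounded set, so we cut off the change of variables. Fix a smooth $\chi_0(s)\in[0,1]$ that is $0$ for $s\le\frac12$ and $1$ for $s\ge\frac34$.

We have $|w|\lesssim\langle\xi,\check y\rangle$, where $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. So by (10) there is $C_1=C_1(K)$ with the following property. If $q=\xi+\lambda w(s,\xi,\check y)$ and $0\le\lambda\le S$, then $|w|\le C_1\langle q,\check y\rangle$. If also $|(\xi,\check y)|\le2$, then $|(q,\check y)|<C_1$.

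Choose $\chi\in C_c^\infty(\mathbb R^3;[0,1])$ equal to $1$ on $|(q,\check y)|\le C_1$, with $|\chi_q|\le(4C_1\langle q,\check y\rangle)^{-1}$. A slowly varying function of $\log\langle q,\check y\rangle$ will do. Let $Q$ be a ball containing its support. Define $q$ by

$$y_1=\Phi=q+\varphi,\qquad\varphi=\theta w,\qquad\theta=s\,\chi_0(s)\chi(q,\check y).$$

To see that $q$ is a coordinate, fix $(s,q,\check y)$ and solve $\xi+(s-\theta)w=q$ for $\xi$. A solution exists because $w$ is bounded. At every solution $|\theta_qw|\le\frac12$ and $1+(s-\theta)w_\xi\approx1$. Indeed, either (10) applies, or $\chi=1$ and $s-\theta\le\frac34$. So the solution is unique, and
$$\frac{\partial\xi}{\partial q}=\frac{1+\theta_qw}{1+(s-\theta)w_\xi}\approx1.$$

Thus $I:=\Phi_q\approx J$. Call $\{s\ge\frac45,\ |(\xi,\check y)|\le2\}$ the *core*. Near the core we have $\theta=s$, $q=\xi$ and $I=J$. Outside the core $I\approx1$.

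For the rest of this section we use the coordinates $(s,q,\check y)$. Since $hw$ is bounded, the change of variables has bounded first and second $D$-derivatives. Therefore (B) gives

$$\|DV\|_{C_D^1}\lesssim1,\qquad\|Db\|_{C_D^1}\lesssim\delta^{1/2}.\tag{14}$$

Also $w=O(1)$ on every fixed bounded set.

### Step 2. The interval $s\le\frac12$

Here $q=y_1$ and $|\nabla V|\lesssim1$. The singular part of $\Lambda$ is constant. So the usual energy estimate for (3) gives $\|\nabla V(s)\|_{H^{17}}\lesssim\delta^{-2}$.

By (3), $\delta\partial_sV$ is linear in $\nabla V$, with coefficients affine in the bounded quantity $\delta V$. Repeated substitution and (7) give

$$\sum_{1\le|\gamma|\le18}\|D^\gamma V(s)\|_{L^2}^2\lesssim(h/\delta)^{36}\delta^{-4}=:E_*\qquad(s\le\tfrac12).\tag{15}$$

In Steps 3–5 we assume $\frac12\le s<S$.

### Step 3. The good unknown

Define
$$LY=\Lambda Y_q+A^i\{\Phi,Y\}_i=IA^i\partial_iY+\mathcal A\,Y_q,\qquad\mathcal A=\Lambda-(\partial_i\Phi)A^i.$$
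Then $LV=0$. Differentiating (3) in $y_1$ gives
$$L(V_q/I)=-\mathcal C/I,\qquad\mathcal C=(\partial_q\Lambda)V_q+(\partial_qA^i)\{\Phi,V\}_i=O(1).$$
Since $\mathcal AV_q/I=-A^i\partial_iV$, every scalar $f$ satisfies
$$L(fV_q/I)=-f\mathcal C/I-A^i\{f,V\}_i.$$

For $1\le|\gamma|\le18$, applying $D^\gamma$ to (4) gives $LD^\gamma V+A^i\{D^\gamma\varphi,V\}_i+R^\gamma=0$, where

$$R^\gamma=[D^\gamma,\Lambda]V_q+[D^\gamma,A^\mu]\{\Phi,V\}_\mu+\sum_{0<\gamma'<\gamma}\binom\gamma{\gamma'}A^i\{D^{\gamma'}\varphi,D^{\gamma-\gamma'}V\}_i.\tag{16}$$

Take $f=D^\gamma\varphi$ and subtract. We obtain

$$LY^\gamma=\frac{D^\gamma\varphi}I\,\mathcal C-R^\gamma,\qquad\text{where}\quad Y^\gamma:=D^\gamma V-\frac{D^\gamma\varphi}I\,V_q.\tag{17}$$

Write $Y^\gamma=(Y_w^\gamma,Y_b^\gamma)$. Let $|Y_w|$, $|Y_b|$ and $|Y|$ be Euclidean norms over all $\gamma$.

Put $r^\gamma=[D^\gamma,\theta]w$. It is supported in $Q$ and has order less than $|\gamma|$. From $I=1+\theta_qw+\theta w_q$ we get

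$$(1+\theta_qw)D^\gamma w=IY_w^\gamma+w_qr^\gamma,\qquad(1+\theta_qw)\frac{D^\gamma\varphi}I=\theta Y_w^\gamma+r^\gamma.\tag{18}$$

By induction on $|\gamma|$ and (14),

$$|D^\gamma w|+|r^\gamma|\lesssim I|Y_w|+\mathbf 1_Q,\qquad|D^\gamma b|\lesssim|Y_b|+\delta^{1/2}\mathbf 1_Q(|Y_w|+1).\tag{19}$$

Fix a weight $\psi=1+\psi_1(q)\psi_2(\check y)\in[1,2]$ such that $\psi_q\ge0$ is compactly supported and $\psi_q\gtrsim1$ on $Q$. Here $\psi_1$ is a smooth step and $\psi_2$ is a bump. Define

$$E(s)=\int_{\mathbb R^3}\psi I|Y|^2,\qquad \mathcal G^2=1+\int_0^sE,\qquad \mathcal B^2=\int_0^s\!\!\int_Q|Y_b|^2,\qquad\mathcal Z^2=\int_0^s\!\!\int_Q\psi|Y_w|^2.$$

Let $\|f\|_n$ be the $L^2([0,s]\times\mathbb R^3)$ norm of all $D^\gamma f$ with $|\gamma|\le n$. Let $\|f\|_{n,Q}$ be the same norm on $[0,s]\times Q$. Since $I=1$ outside $Q$, (19) gives

$$\begin{gathered}\|Dw\|_{17}+\|D\varphi\|_{17}\lesssim\mathcal G,\qquad\|Db\|_{17,Q}\lesssim\mathcal B+\delta^{1/2}(\mathcal Z+1),\\ \|DV\|_{17}\lesssim\mathcal M:=\mathcal G+\mathcal B+\delta^{1/2}\mathcal Z.\end{gathered}\tag{20}$$

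### Step 4. The commutators

We estimate (16) in $L^2([0,s]\times\mathbb R^3)$, using (7), (14) and (20).

*The first two terms.* These are products of derivatives of the bounded functions $DV$ and $D\varphi$, with at most $17$ further derivatives in total. They are $O(\mathcal M)$.

Each remaining term has the form $D^{\gamma'}f\,D^{\gamma-\gamma'}g$, where both factors carry at least one $D$, and is supported in $Q$. Applying (7) to $Df$ and $Dg$ bounds it by

$$C\big(\|Df\|_{L^\infty(Q)}\|g\|_{17,Q}+\|Dg\|_{L^\infty(Q)}\|f\|_{17,Q}\big).\tag{21}$$

*The terms with $i=2,3$.* Here $f$ and $g$ are components of $\nabla\varphi$ and $\nabla V$. So these terms are $O(\mathcal M)$.

*The $w$-component for $i=s$.* Here $(f,g)$ is $(\varphi_q,w_s)$ or $(\varphi_s,w_q)$. By (4) and (5),
$$(1+\theta_qw)w_s=(\theta_sw-w-\beta z)w_q-\delta\big(B^\mu\{\Phi,V\}_\mu\big)_0.$$
On $Q$ this expresses $w_s$ as a smooth function of $(s,q,\check y,V,\nabla V)$, uniformly in $\delta$. Hence $|w_s|+|Dw_s|\lesssim1$ on $Q$, and $\|w_s\|_{17,Q}\lesssim\mathcal M$ by (7). The same holds for $\varphi_s=\theta_sw+\theta w_s$. So these terms are also $O(\mathcal M)$.

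*The $b$-components for $i=s$.* Write $\partial_s=h^{-1}(h\partial_s)$, and apply (21) with components of $D\varphi$ and $Db$. These terms are
$$O\big(h^{-1}(\mathcal B+\delta^{1/2}\mathcal Z+\delta^{1/2}\mathcal G)\big).$$

The last group is paired only with $Y_b$ on $Q$. Since $h^{-1}=\delta^\eta\delta^{-1}$, Young's inequality gives

$$\begin{aligned}\sum_\gamma\int_0^s\!\!\int2\psi|R^\gamma\cdot Y^\gamma|&\le C(\mathcal G+\mathcal B+\mathcal Z)\mathcal M+C\delta^\eta(\delta^{-1}\mathcal B^2+\mathcal Z^2+\mathcal G^2)\\&\le\tfrac\eta4\mathcal Z^2+C\mathcal G^2+C\delta^{\eta-1}\mathcal B^2.\end{aligned}\tag{22}$$

### Step 5. The energy identity

Multiply (17) by $2\psi Y^\gamma$ and integrate by parts. Friedrichs' mollifier lemma justifies this at top order, since $Y^\gamma$ and $LY^\gamma$ lie in $L^2$. We get
$$E'=\int\Big(\mathcal I-2\psi\sum_\gamma R^\gamma\cdot Y^\gamma\Big),$$
where
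$$\mathcal I=\sum_\gamma\Big[\big(\psi_q\mathcal A+I(\partial_\mu\psi)A^\mu+\psi\,\partial_q\Lambda+\psi\{\Phi,A^\mu\}_\mu\big)Y^\gamma\cdot Y^\gamma+2\psi\frac{D^\gamma\varphi}I\,\mathcal C\cdot Y^\gamma\Big].$$

The matrix in parentheses equals $-\delta^{-1}\psi_q\operatorname{diag}(0,2c,c,c)$ plus a bounded matrix. The first part is the damping. Outside the core $I\approx1$, so by (18) and (19) everything else is $O(I|Y|^2+\mathbf 1_Q)$ there.

In the core $q=\xi$ and $D^\gamma\varphi/I=sY_w^\gamma+r^\gamma$. By (12),
$$\mathcal A_{00}=\beta z-sw_s+O(\delta)=O(\delta),\qquad\partial_q\Lambda_0=w_\xi+O(\delta),\qquad\mathcal C_0=w_\xi^2+O(\delta).$$
The coefficient of $\psi|Y_w|^2$ is therefore
$$w_\xi+2sw_\xi^2+O(\delta)=-w_\xi+2Jw_\xi+O(\delta)\le1+C\delta+CJ.$$
We treat the terms containing $Y_b$ or $r^\gamma$ by Young's inequality and (19). For some $c'\gtrsim1$ this gives, everywhere,
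$$\mathcal I\le\mathbf 1_Q\Big(-c'\delta^{-1}|Y_b|^2+(1+\tfrac\eta4)\psi|Y_w|^2+C\Big)+CI|Y|^2.$$

The damping absorbs the last term of (22), leaving
$$E(s)\le E(0)+(1+\tfrac\eta2)\mathcal Z^2+C\mathcal G^2.$$
To bound $\mathcal Z$, use (13) in the core and $I\approx1$ elsewhere. Together with (15), we obtain for all $s<S$
$$E(s)\le CE_*+\int_0^s\Big(C+\frac{1+\eta}{S-s'}\Big)E(s')\,ds'.$$
Hence $E(s)\lesssim E_*(S-s)^{-1-\eta}$. Since $I\gtrsim S-s$ everywhere, (20) now yields

$$\|DV\|_{17}^2\lesssim1+\int_0^s\frac{E(s')}{S-s'}\,ds'\lesssim E_*(S-s)^{-1-\eta}.\tag{23}$$

### Step 6. One integration in time

Let $S>\frac12$. Sobolev embedding in the four variables $(s/h,q,\check y)$ gives
$$|D^jV(s)|\lesssim h^{-1/2}E_*^{1/2}(S-s)^{-(1+\eta)/2},\qquad1\le j\le15.$$
The singularity is integrable. For $j\le14$, use this bound when $s\le S-h$. On $[S-h,S]$, integrate $|\partial_sD^jV|\le h^{-1}|D^{j+1}V|$. The result is
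$$\|DV\|_{C_D^{13}}\lesssim E_*^{1/2}h^{-1-\eta/2}\le\delta^{-3-18\eta}\le\delta^{-16/5}.$$

It remains to return to $\xi=q-(s-\theta)w$. Put $\varrho=\delta^{-16/65}$. By (6) and (14),
$$|D^jV|+|D^j\xi|\lesssim\varrho^{\,j-1},\qquad1\le j\le14.$$
After dilating all variables and $V$ by $\varrho$, these bounds say that derivatives of orders $1$ to $14$ are bounded. Since $\xi_q\approx1$, that property survives inversion and composition. So the bounds hold in the coordinates $(s,\xi,\check y)$ too.

If $S\le\frac12$, Step 2 gives $\|\nabla V\|_{C^{13}}\lesssim\delta^{-2}$ in the $y$ coordinates. The same change of variables then applies on each time slice. ∎

## 5. Closing the bootstrap

We return to the coordinates $(s,\xi,\check y)$. Interpolate by (6) between Proposition 4 and the bounds (12) and $|\nabla^2w|\lesssim1$. For $0\le j\le4$,

$$\|\nabla b\|_{C^j}\lesssim\delta^{1-j/3},\qquad\|b_\xi\|_{C^j}\lesssim\delta^{2-2j/5},\qquad\|\nabla^2w\|_{C^j}\lesssim\delta^{-j/3}.\tag{24}$$

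Indeed, the exponents lost per derivative are $\frac{21}{65}$, $\frac{26}{65}$ and $\frac{16}{60}$.

By (8), the product rule and (6), $\|w_s\|_{C^j}\lesssim\|z\|_{C^j}+\delta(1+\|\nabla V\|_{C^j})$. Hence

$$\|w_s\|_{C^j}+\|w-w_0\|_{C^j}\lesssim\delta^{(4-j)/3},\qquad1\le j\le4.\tag{25}$$

We also have
$$\|b_s\|_{C^1}\lesssim\delta^{3/5},\qquad|b_{ss}|\lesssim\delta^{-2/5}.$$
If $S>\frac12$, interpolate between $|b_s|\lesssim\delta$ and $\|b_s\|_{C_D^{13}}\lesssim\delta^{-21/5}$ to get $|Db_s|\lesssim\delta^{3/5}$. If $S\le\frac12$, then $J\approx1$. In that case solve (9) for $b_s$, and differentiate first in space and then in time, using (11) and (24).

Every bound in (B) has now been improved. At $S=0$, the same interpolation and the same use of (8) and (9) derive (B) from (H1) and (H2). Also $1-s\partial_1w=1/J\gtrsim1$, so $\xi$ remains a coordinate. By continuity, (B), (12), (24) and (25) hold on all of $[0,S_*)$.

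By (10), $S_*$ is finite. The functions $V$ and $J$ extend as Lipschitz functions to $s=S_*$. If $J$ were bounded below, then $\nabla_yV$ would be bounded and the solution would continue. Therefore
$$\min J(S_*,\cdot)=0.$$

## 6. Proof of Theorem 1

### 6.1 The steepest point: part (a)

By (H1), (H3) and (25), $w$ is bounded in $C^4$ on the unit ball, and $w_\xi$ is $C^2$-close to $\partial_1w_0$. So $w_\xi(s,\cdot)$ has a unique minimum point $p(s)$. With $m(s)=w_\xi(s,p(s))$,
$$H:=\nabla^2w_\xi(s,p)\gtrsim\mathrm{Id},\qquad w_\xi-m\approx\min(1,|(\xi,\check y)-p|^2).$$
At $p$ we have $\nabla w_\xi=\nabla J=0$.

We claim that $F_0$, $\partial_\xi F_0$ and $\nabla\partial_\xi F_0$ are $O(\delta)$ at $p$. Explicitly,
$$F_0=\tfrac{\sqrt2}{1+\alpha}\big[\delta\,a\cdot\check\nabla w-\alpha\sigma s\,a_\xi\cdot\check\nabla w+\alpha\sigma J\,\check\nabla\cdot a\big].$$
By (24), $\|a\|_{C^1}+\|a_\xi\|_{C^2}\lesssim\delta$ and $\|a\|_{C^2}\lesssim1$. This handles every term except $\partial_\xi(\sigma J)\,\nabla\check\nabla\cdot a$. For that term, $\partial_\xi(\sigma J)=O(\delta)$ at $p$. The claim follows.

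Now differentiate $m=w_\xi(s,p)$ and $\nabla w_\xi(s,p)=0$ in $s$, and use (8):

$$\dot m=-\beta mz_\xi+O(\delta^2)=O(\delta^2),\qquad\dot p=\beta ze_1+\beta mH^{-1}\nabla z_\xi+O(\delta^2)=O(\delta).\tag{26}$$

Thus $m=-1+O(\varepsilon)$ and $p=O(\delta)$. Since $1+S_*m(S_*)=0$, we obtain $S_*=1+O(\varepsilon)$ and

$$J(s,p)=(1+O(\varepsilon))(S_*-s),\qquad J\approx(S_*-s)+\min(1,|(\xi,\check y)-p|^2).\tag{27}$$

Put $T_*=\varepsilon(S_*-1)=O(\varepsilon^2)$. Let $\bar x(t)=O(\varepsilon)$ be the physical point corresponding to $p(s)$, and put $x_*=\bar x(T_*)$.

By (27), $J$ vanishes only at $(S_*,p(S_*))$. So $(s,\xi,\check y)\mapsto(t,x)$ is a homeomorphism up to the final time, and the solution extends continuously. Its physical gradient is bounded near $(T_*,x)$ for every $x\ne x_*$. The local theory gives the $H^k$ bound there. This proves (a).

### 6.2 Part (b)

We have $\partial_{x_1}(u_1+\sigma)=\varepsilon^{-1}w_\xi/(1+sw_\xi)$, which is increasing in $w_\xi$. So its minimum is at $\bar x$, and
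$$\tau=-\varepsilon(1+1/m)=O(\varepsilon^2),\qquad\tau(T_*)=T_*.$$

*Amplitude.* In the derivative of $w(s,p(s))$, the terms $\beta zw_\xi$ from (8) and (26) cancel:
$$\tfrac d{ds}w(s,p)=\beta m\,\nabla w\cdot H^{-1}\nabla z_\xi+O(\delta^2).$$
Differentiating (9) at $p$, and using $\dot p=O(\delta)$, gives
$$\nabla z_\xi=\delta\frac J{g_1}\,\frac d{ds}\big[\nabla z(s,p)\big]+O(\delta^2).$$
The vector $\beta m(J/g_1)H^{-1}\nabla w$, evaluated at $p$, has bounded $s$-derivative by (11), (25) and (26). Integrate by parts in $s$ and use $\nabla z=O(\delta)$. This gives $w(s,p)=O(\delta^2)$, that is, $\kappa-\kappa_0=O(\varepsilon^{3/2})$.

*Normal and curvature.* We first show that $\check\nabla^2z=O(\delta)$ on the unit ball. On $\{\xi\ge2\}$ we have $J\approx1$, and we may use the $y$ coordinates. There (24) and the chain rule give $\|b\|_{C^3}\lesssim1$ and $\|\partial_1z\|_{C^1}\lesssim\delta$. The two meanings of $\check\nabla^2z$ differ by $O(\delta)$.

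The transverse terms in the $z$-equation of (3) contain derivatives of $b$ only. Hence
$$(\partial_s+\Lambda_1\partial_1)\check\nabla_y^2z=O(\delta)\qquad\text{on }\{\xi\ge2\}.$$
The backward characteristics are the curves of Lemma 3, and they stay in this set. So $\check\nabla^2z=O(\delta)$ there, by (H2). Integrating $\check\nabla^2z_\xi=O(\delta^{6/5})$ in $\xi$ extends the bound to the unit ball.

Now (8), (H3) and (26) show that $\check\nabla w$ and $\check\nabla^2w$ are $O(\delta)$ at $p$. Near $p$, use $w$ itself as a coordinate and write $y_1=\Xi(s,w,\check y)$. Then $\Xi$ is bounded in $C^4$, and

$$\Xi_w=s+1/w_\xi,\qquad\check\nabla\Xi=-\check\nabla w/w_\xi.\tag{28}$$

So $\check\nabla\Xi$ and $\check\nabla^2\Xi$ are $O(\delta)$ at $p$. As a graph over $\check x$, the surface $\Sigma_t$ has slope $\delta^2\check\nabla\Xi$ and Hessian $\delta\check\nabla^2\Xi$. This gives the bounds on $n$ and $\phi$. All the limits at $T_*$ exist by (25) and (26).

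### 6.3 Part (e)

The first bound follows from $|\delta V|\lesssim\varepsilon^{1/6}$. The chain rule gives

$$\nabla_x(\delta V)=\frac{V_\xi}{\varepsilon J}\,\nu+(0,\check\nabla V),\qquad\nu=(1,-\varepsilon s\check\nabla w).\tag{29}$$

Particle paths solve $\frac{1+\alpha}2\partial_tX=u\circ X$. Along them $J\,d\xi/ds=-g_2/\delta+O(\delta)$. So the part of $\int ds/J$ over $\{|\xi|\le2\}$ is $O(\delta)$. Elsewhere $J\ge1/(2K)$. By (29), $\int|\nabla_xu|\,dt\le C(K)$ along every path.

This bounds $\nabla X$ and its inverse, and shows that they converge as $t\to T_*$. Cauchy's formula
$$(\omega/\rho)\circ X=\nabla X\,(\omega_0/\rho_0)$$
gives the two-sided vorticity bound, and also defines $\omega$ at $(T_*,x_*)$. By (H1) and (H2), $\omega_0=O(1)$. The last assertion of (e) follows from $|X-x|\lesssim\varepsilon$.

### 6.4 Part (c)

By (b), the frame differs from $(e_1,e_2,e_3)$ by $O(\varepsilon)$ in $C^2(|x|\le1)$. We claim that

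$$T^\mu\cdot\nu=O(\varepsilon J)\qquad\text{on }|x|\le1.\tag{30}$$

This is clear where $J\approx1$, so we work near $p$. There the level surfaces of $w$ have normal
$$\nu'=(1,\varepsilon\check\nabla w/w_\xi)=\nu+O(\varepsilon J).$$
Consider $f=T^\mu\cdot\nu'$ as a function of $(\xi,\check y)$. Its second derivatives are $O(\varepsilon)$. At $p$, both $f$ and its derivatives along $\Sigma_t$ vanish, because the paraboloid osculates $\Sigma_t$. Also $f_\xi(p)=O(\varepsilon J(p))$, because $\partial_\xi\nu'(p)=0$ and $\partial_\xi=\delta^3J\partial_{x_1}$. Taylor's formula and (27) give (30).

By (29) and (30), $T^\mu\cdot\nabla(u,\rho)=O(1)$. Since $\omega$ is bounded,
$$N\cdot\nabla(u\cdot T^\mu)=(T^\mu\cdot\nabla u)\cdot N+O(1)=O(1).$$

Finally, by (12) and (29), each of $N\cdot\nabla(u\cdot N)$ and $N\cdot\nabla\sigma$ equals
$$\frac{w_\xi+O(\varepsilon)}{2\varepsilon J}+O(1)\qquad\text{on }|x|\le1.$$
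Elsewhere they are $O(\varepsilon^{-1})$. We have $w_\xi=(J-1)/s$ and $\varepsilon\min J=(1+O(\varepsilon))(T_*-t)$. The remaining assertions of (c) follow.

### 6.5 Part (d)

By (27), the integral of $J$ over any $\xi$-interval of length $d$ is $\gtrsim\min(d,d^3)$. Also $\check\nabla w$ is bounded. So $|y-y'|\le1$ implies $|\xi-\xi'|\lesssim|y-y'|^{1/3}$. Since $V$ is bounded and Lipschitz in $(\xi,\check y)$, the $C^{1/3}$ bound follows.

Put $\ell=\lambda/\varepsilon=-1/m-s$. By (28), $\Xi_w$ has a nondegenerate maximum $-\ell$ at $p$. Taylor's formula gives

$$\Xi\big(s,w(s,p)+v,\check p+\check v\big)=\pi_s(\check v)-\ell v-P_s(v,\check v)+O(|(v,\check v)|^4).\tag{31}$$

Here $\pi_s$ is the quadratic polynomial corresponding to $\Pi_t$, and $P_s$ is a cubic form with $\partial_vP_s$ uniformly positive definite. By (25) and (26), $P_s$ converges to a form $P$ as $s\to S_*$.

Substitute $(v,\check v)=\ell^{1/2}(W,\check\zeta)$. Then (31) becomes, locally uniformly,
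$$\zeta_1=-W-P_s(W,\check\zeta)+O(\ell^{1/2}).$$
The right side and its limit are strictly decreasing in $W$, so their inverses converge. By Euler's identity for $P$, the limit satisfies the self-similar Burgers equation
$$-\tfrac12W+(\tfrac32\zeta_1+W)\partial_1W+\tfrac12\check\zeta\cdot\check\nabla W=0.$$

At $s=S_*$ and $\check v=0$, (31) gives
$$x_1-x_{*,1}\sim-P(1,0)\,\big(u_1+\sigma-\kappa(T_*)\big)^3,\qquad P(1,0)>0.$$
This is the cusp. The function $u\cdot N+\sigma$ has one too, because its $\xi$-derivative at $p$ is $\delta(m+O(\varepsilon))\ne0$. Theorem 1 is proved. ∎

## 7. Proof of Corollary 2

The data of [BSV, §3.1] are
$$u_0=\tfrac12(\tilde w_0+\tilde z_0)N_0+\tilde a_{0\mu}T_0^\mu,\qquad\sigma_0=\tfrac12(\tilde w_0-\tilde z_0).$$
Here $(N_0,T_0^2,T_0^3)$ is the frame of a paraboloid with vertex $0$, axis $e_1$ and $|\phi_0|\le\varepsilon$. Put
$$\tilde V=(\tilde W,\tilde b)=\delta^{-1}(\tilde w_0-\kappa_0,\ \tilde z_0,\ \sqrt2\,\tilde a_0).$$
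In the variable $y$, their hypotheses imply the following, with absolute constants.

1. $\tilde V$ is supported in $\{|y_1|\le\delta^{-2},\ |\check y|\le\delta^{-2/3}\}$, and $\|\nabla^k\tilde V\|_{L^2}\lesssim\delta^{-2}$.
2. $|\tilde W|\lesssim\delta^{-2/3}$ and $\|\nabla\tilde W\|_{C^1}\lesssim1$.
3. $\|\tilde b\|_{C^1}+|\check\nabla^2\tilde b|\lesssim\delta$ and $|\partial_1\tilde b|\lesssim\delta^2$.
4. At $y=0$ we have $\tilde W=0$, $\nabla\tilde W=-e_1$, $\nabla\partial_1\tilde W=0$ and $|\check\nabla^2\tilde W|\le\delta$.
5. As $\varepsilon\to0$, $\tilde W\to\bar W$ in $C^4(|y|\le1)$, and $\partial_1\tilde W\to\partial_1\bar W$ uniformly on $\mathbb R^3$. Here $y_1=-\bar W-\bar W^3-|\check y|^2\bar W$.

The support has volume $O(\delta^{-10/3})$, so $\|\nabla\tilde V\|_{L^2}\lesssim\delta^{-5/3}$. Hence $\|\nabla\tilde V\|_{H^{17}}\lesssim\delta^{-2}$, and (6) gives $\|\tilde b\|_{C^4}\lesssim1$. The function
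$$\partial_1\bar W=-(1+|\check y|^2+3\bar W^2)^{-1}$$
vanishes at infinity and has a unique, nondegenerate minimum at $0$. So $\tilde V$ satisfies (H1)–(H3) with $p_0=0$.

*Passing to the Cartesian frame.* We have
$$V_0=\tilde V+M\tilde V+\kappa_0\delta^{-1}M(1,0,0,0)^T.$$
The matrix $M(\check y)$ is linear in $N_0-e_1$ and $T_0^\mu-e_\mu$. It satisfies $|M|\lesssim\delta^3|\check y|$, and its derivatives are $O(\delta^3)$. Thus $M\tilde V=O(\delta^{5/3})$, its first and second derivatives are $O(\delta^{7/3})$, and it is $O(\delta^3)$ in $C^4(|y|\le1)$.

The last term in $V_0$ does not decay when $\phi_0\ne0$, so these data are only uniformly locally in $H^k$. Multiply that term by a cutoff at scale $\varepsilon^{1/8}$ in $x$, equal to $1$ on $|x|\le\varepsilon^{1/8}$. It is then $O(\kappa_0\delta^{5/4})$, its derivatives are $O(\kappa_0\delta^2)$, and its $y_1$-derivative is $O(\kappa_0\delta^4)$. Its $w$-component is $O(\kappa_0\delta^5)$ in $C^4(|y|\le1)$, since $N_0\cdot e_1-1$ is quadratically small. Both corrections obey the Sobolev bound in (H1).

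These corrections move the nondegenerate minimum by $O(\delta^2)$. So the cut-off data satisfy (H1)–(H3) with an absolute constant $K$. Theorem 1 applies, and $C_0$ is universal.

*Removing the cutoff.* By finite propagation speed, the true solution equals the cut-off one on $|x|\le\frac12\varepsilon^{1/8}$ up to time $T_*$. On $|x|\ge\frac14\varepsilon^{1/8}$ it equals the solution with data $(\frac{\kappa_0}2N_0,\frac{\kappa_0}2)$. By the local theory, that solution is smooth with $O(1)$ gradient for a time independent of $\varepsilon$. So the derivative bounds in (c), and all of (e), hold on the whole of $\mathbb R^3$. The bound $|N-N_0|+|T^\mu-T_0^\mu|\lesssim\varepsilon$ holds on $|x|\le1$, which contains the region where [BSV] estimate the frame.

*Initial values of the parameters.* In [BSV], $(\tau,\bar x,\kappa,n,\phi)$ starts at $(0,0,\kappa_0,e_1,\phi_0)$. These values obey the bounds in (b). For $t\le-\varepsilon/2$ we have $J\approx1$, and (30) needs only those bounds. We may therefore interpolate from their initial values to our functions on $[-\varepsilon,-\varepsilon/2]$. The identity $\tau(T_*)=T_*$ then takes their form
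$$\int_{-\varepsilon}^{T_*}(1-\dot\tau)\,dt=\varepsilon.$$
Parts (a)–(e) now contain all the conclusions of their Theorem 3.1.

*Stability.* Suppose data satisfy (H1)–(H3). A sufficiently $H^k$-small perturbation is small in $C^4$, so the nondegenerate minimum persists at a nearby point. The perturbed data therefore satisfy (H1)–(H3) with $2K$ in place of $K$. The far-field argument is unchanged. Hence the conclusions hold on an $H^k$-open neighborhood of the data of [BSV]. ∎
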